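# Diffusive fluctuations of generalized hard rods in and out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the diffusive limit of the fluctuation field of hard rods with random lengths, in equilibrium and for inhomogeneous initial states. The normal modes of the Euler equation converge, as processes, to white noise displaced by a Lévy–Chentsov field. The moment condition amounts to finiteness of the diffusion coefficient and cannot be dropped. If the lengths have all moments, we also obtain every multipoint correlation function. The limit corrects the one stated by Ferrari and Olla in two ways: the density itself is not rigidly shifted, and the evolution is not Markov once three velocities are present.

## 1. Introduction

A gas of hard rods consists of segments of the line that move at constant velocity and exchange positions when they meet. It is completely integrable, since deleting the space occupied by the rods turns it into an ideal gas. Its Euler hydrodynamics goes back to Percus [15] and to Boldrighini, Dobrushin and Sukhov [2], and the fluctuations on that scale to Boldrighini and Wick [3]. Ferrari, Franceschini, Grevino and Spohn [7] extended the dynamics to random, possibly negative, lengths.

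Ferrari and Olla [8] studied the equilibrium fluctuations of this gas at diffusive times. Their main theorem concerns the density of rods of velocity $v$, seen from its Euler characteristic at a fixed time. It states that the fluctuation converges to the initial one, translated by a Brownian motion $B_t(v)$ of variance $\mathcal D(v)t$. They describe the limit by
$$
d\Xi_t=\tfrac12\mathcal D(v)\,\partial_y^2\Xi_t\,dt-\partial_y\Xi_t\,dB_t(v),\qquad 
\mathbb E\,\dot B_t(v)\dot B_s(\bar v)=\delta(t-s)\,\Gamma(v,\bar v),\tag{1.1}
$$
and suggest that the analysis extends to inhomogeneous initial states.

We show that random translation is the right mechanism, provided it is applied to the normal modes of the Euler equation. Theorem 3.2 proves this at the level of processes, for slowly varying profiles arbitrarily far from equilibrium, and jointly along different families of characteristics. It also gives the multipoint correlation functions, whose diffusive behaviour is singled out as an open problem in [8], following [6]. We then obtain the following results.

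- The field considered in [8] converges, but to a different limit (Theorem 3.4). The formula stated there fails at every positive time for every classical hard rod gas with more than one velocity.
- With three or more velocities the noise is not white in time. The limit is then not Markov and does not have the law given by (1.1) (Corollary 3.5).
- If $\mathcal D=\infty$ and lengths are nonnegative, there is no continuous diffusive limit (Proposition 3.6).
- The limit theorem extends to local Gibbs states (Theorem 4.1). For the profiles proposed in [8] it requires a random centering (Theorem 4.2).

Both corrections have simple explanations. Let $\varepsilon$ be the distance between neighbouring rods. As shown in [8], two quasi-particles of equal velocity at distance of order one undergo the same displacement to leading order. Their distance still fluctuates by $\varepsilon^{1/2}$, because the rods between them are constantly renewed. This is exactly the size of the density fluctuations, so it cannot be neglected. The normal modes cancel it. As for the memory, consider a slow rod overtaken by two quasi-particles of velocities $\bar v>v$. It contributes to both displacements, but at macroscopically different times.

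That fluctuations of equal velocity share one Brownian motion was anticipated by Presutti and Wick [17], who studied travelling wave initial conditions. The representation of the dynamics by a height function with a Lévy–Chentsov limit comes from [7]. For inhomogeneous Poisson data, Ferrari and Olla [9] proved that the height fluctuations on the two relevant scales converge to independent fields, and applied this to hard rods. Tagged quasi-particles and diffusive corrections are studied in the physics literature in [4, 10, 12]. For the Toda lattice, Aggarwal and Nicoletti [1] obtained a dressed Lévy–Chentsov limit for the quasi-particles. Normal modes are standard in generalized hydrodynamics [6]. The step needed here is from the motion of quasi-particles to the fluctuation field that they carry. We treat only hard rods, and leave other integrable systems open.

Section 2 defines the model and proves an exact identity for the normal modes. Section 3 treats the diffusive scaling and Section 4 other inhomogeneous states. Section 5 contains the maximal inequality used in the proofs.

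## 2. The model and its Euler evolution

Let $\mu$ be a probability on the pairs $(v,r)$ of velocity and length, and let $f(q,v,r)\ge0$ be bounded and measurable. Put
$$
w=1+|v|,\qquad \sigma(t,q)=\int r f(q-vt,v,r)\,d\mu .
$$
We assume:

- **(H1)** $\int(1+r^2)\,w\,d\mu<\infty$.
- **(H2)** $|f(q,v,r)-f(q',v,r)|\le\omega(|q-q'|)$, where $\omega$ is bounded and nondecreasing, and $\omega(h)=o(h^{1/2})$ as $h\to0$.
- **(H3)** $1+\sigma(t,q)\ge c_0>0$ for all $t\ge0$ and $q$.

Condition (H3) is automatic for nonnegative lengths. *Equilibrium* is the case $f\equiv\rho$. If $\mu$ has finite second moments, as in [8], then (H1) says exactly that
$$
\mathcal D(v)=\rho\int r'^2|v-v'|\,d\mu(v',r')<\infty .
$$

Let $X^\varepsilon$, $0<\varepsilon\le 1$, be the Poisson process of points $a=(x,v,r)$ with intensity
$$
\lambda^\varepsilon(da)=\varepsilon^{-1}f(\varepsilon x,v,r)\,dx\,d\mu ,
$$
and let $M^\varepsilon=X^\varepsilon-\lambda^\varepsilon$. Throughout, $T=t/\varepsilon$. The background therefore evolves nontrivially on the diffusive time scale $t$. Define
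$$
\chi_{T,z}(a)=1_{[x+vT<z]}-1_{[x<0]},\qquad 
D_T(z)=z+\varepsilon\sum_{a\in X^\varepsilon}r\chi_{T,z}(a),\qquad d_T=\mathbb ED_T .
$$
Then $d_T'(z)=1+\sigma(t,\varepsilon z)$. In the dynamics of [7, 8], the quasi-particle $a$ occupies at time $T$ the interval from $y_T(a)=D_T(x+vT)$ to $y_T(a)+\varepsilon r$. At collision times we take right limits in $T$. A fixed time is almost surely not a collision time.

The empirical length measure and its Euler approximation are
$$
K_T\psi=\sum_{a\in X^\varepsilon}\int_{y_T(a)}^{y_T(a)+\varepsilon r}\psi(y,v,r)\,dy,\qquad
k_T\psi=\int r\,\psi(d_T(x+vT),v,r)\,f(\varepsilon x,v,r)\,dx\,d\mu .
$$
The Euler characteristics are $T\mapsto d_T(x+vT)$. In equilibrium their speed is $v^{\rm eff}(v)=(1+\sigma)v-\rho\int r'v'\,d\mu$.

The quantity transported along the characteristics is the density of rods per unit of empty space,
$$
n_T(y,v,r)=f\bigl(\varepsilon(d_T^{-1}(y)-vT),v,r\bigr).
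$$
Its fluctuations are the *normal modes*. They are measured by the test functions $\psi+\bar\psi$, where
$$
\bar\psi(y)=\int r\,n_T(y,v,r)\,\psi(y,v,r)\,d\mu .
$$
In equilibrium, $\psi\mapsto\psi+\bar\psi$ is the inverse of the operator $I-P$ of [8], where $P\psi=\frac{\rho}{1+\sigma}\int r\psi\,d\mu$. This map diagonalizes the linearized Euler equation.

**Lemma 2.1.** *If $\psi$ is continuous and compactly supported in $y$ for each $(v,r)$, and the integrals converge absolutely, then*
$$
(K_T-k_T)(\psi+\bar\psi)=K_T\psi-\int\bar\psi(D_T(z))\,dz .\tag{2.1}
$$

*Proof.* The map $D_T$ has slope one and jumps by $\varepsilon r$ at each point $x+vT$. It tends to $\pm\infty$ at $\pm\infty$, trivially if $r\ge0$ and by Lemma 3.1(b) in general. The chain rule for a primitive of $g\in C_c(\mathbb R)$ gives
$$
\int g\,dy=\int g(D_T(z))\,dz+K_Tg=\int g(d_T(z))\,dz+k_Tg .\tag{2.2}
$$
Apply this to $g=(n_T\psi)(\cdot,v,r)$ and integrate against $r\,d\mu$. Since $k_T\psi=\int\bar\psi(d_T(z))\,dz$, we obtain (2.1). ∎

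We read $K_T\bar\psi$ as the $r\,d\mu$ integral just used. For the functions considered below, absolute convergence follows from the localization in Step 1 of Section 3.2.

## 3. Fluctuations in the diffusive scaling

### 3.1 Quasi-particles

Set
$$
W^\varepsilon(g)=\varepsilon\int g(\varepsilon x,v,r)\,M^\varepsilon(da),\qquad 
B^\varepsilon(t,q)=W^\varepsilon(r\chi_{t,q})=(D_T-d_T)(q/\varepsilon).
$$
Let $W$ be white noise with control measure $f\,dq\,d\mu$. The Lévy–Chentsov field is a continuous version of $B(t,q)=W(r\chi_{t,q})$. We write $B_t(v)=B(t,vt)$ and $B_t^\varepsilon(v)=B^\varepsilon(t,vt)$.

In equilibrium, let $\nu$ be the velocity marginal of $\rho r^2d\mu$. Then
$$
\mathbb E B_t(v)B_s(\bar v)=\int\Bigl[\bigl(t(v-v')_+\bigr)\wedge\bigl(s(\bar v-v')_+\bigr)+\bigl(t(v-v')_-\bigr)\wedge\bigl(s(\bar v-v')_-\bigr)\Bigr]\nu(dv').\tag{3.1}
$$
For $s=t$ this is the covariance $t\,\Gamma(v,\bar v)$ found in [8].

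Fix a time horizon $\tau$. Let $V_p(Y)$ be the $p$-variation of a function $Y$ on $[0,\tau]$, and put $\|Y\|_{(p)}=\sup|Y|+V_p(Y)$. This norm is submultiplicative. We write $\|\cdot\|_m$ for the norm of $L^m(\mathbb P)$, and $[t]_k=\lfloor kt\rfloor/k$. We use Lépingle's inequality [14]: a square integrable martingale satisfies $\mathbb EV_3(Y)^2\le C\,\mathbb E(Y_\tau-Y_0)^2$.

**Lemma 3.1.**

*(a) The finite-dimensional distributions of $W^\varepsilon$, indexed by $L^2(f\,dq\,d\mu)$, converge to those of $W$. Moreover $\mathbb E|B^\varepsilon(t,q)-B^\varepsilon(s,q')|^2\le C(|t-s|+|q-q'|)$.*

*(b) The variables*
$$
\mathcal H^\varepsilon=\sup_{t\le\tau,\ q\in\mathbb R}\frac{|B^\varepsilon(t,q)|}{(1+|q|)^{2/3}}
$$
*are bounded in $L^2$. They are bounded in every $L^m$ if*
$$
\int|r|^m\,w\,d\mu<\infty\quad\text{for all }m.\tag{3.2}
$$

*(c) Let $Y(t)=B^\varepsilon(t,q+vt)$. Then $\mathbb EV_3(Y)^2\le Cw$. For fixed $v$ and uniformly in $q$, $\sup_t|Y(t)-Y([t]_k)|\to0$ in probability as $\varepsilon\to0$ and then $k\to\infty$. Both statements remain true if $M^\varepsilon$ is restricted to any Borel set.*

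*Proof.* (a) We have
$$
\log\mathbb Ee^{iW^\varepsilon(g)}=\varepsilon^{-2}\int(e^{i\varepsilon g}-1-i\varepsilon g)f\,dq\,d\mu\longrightarrow-\tfrac12\int g^2f\,dq\,d\mu .
$$
The variance bound follows from (H1) and $\int|\chi_{t,q}-\chi_{s,q'}|\,dx=|q-q'-v(t-s)|$.

(b) For $|q|\le2^j$, only the points with $|\varepsilon x|\le2^j+|v|\tau$ contribute. By Lemma 5.1(a), the supremum of $|B^\varepsilon|$ over this range has $L^2$ norm at most $C2^{j/2}$. Under (3.2) the same holds in $L^m$. Multiply by $2^{-2j/3}$ and sum over $j$.

(c) Two straight lines cross at most once, so $Y$ has independent centered increments. Their variance is at most $Cw|t-s|$, and Lépingle's inequality gives the first claim.

The rods with $|r'|>r_*$ contribute to $Y-Y(0)$ a martingale of variance at most $C\int_{|r'|>r_*}r'^2(w+|v'|)\,d\mu$, which is small for large $r_*$. For the other rods, an increment over a time $1/k$ has fourth moment at most $C(w^2k^{-2}+\varepsilon^2r_*^2wk^{-1})$. Doob's inequality and a union bound finish the proof. ∎

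### 3.2 Diffusive evolution of the normal modes

A *test function* is a measurable $\varphi(y,v,r)$ that is $C^2$ in $y$, vanishes for $|y|>R$ for some $R$, and is bounded together with its first two $y$-derivatives. A *frame* is a measurable function $\beta(v)$ with $|\beta|\le Cw$. It selects, for each velocity, the characteristic issued from $x=\beta(v)/\varepsilon$. Define
$$
\psi_t(y,v,r)=\varphi\bigl(y-d_T(\beta(v)/\varepsilon+vT),v,r\bigr),\qquad
\Xi_t^\varepsilon(\varphi,\beta)=\varepsilon^{-1/2}(K_T-k_T)(\psi_t+\bar\psi_t).
$$

Let $(\xi_\beta)$ be jointly Gaussian centered white noises, independent of $W$, with
$$
\mathbb E\,\xi_\beta(g)\,\xi_{\beta'}(g')=\int 1_{[\beta(v)=\beta'(v)]}\,r^2gg'\,f(\beta(v),v,r)\,du\,d\mu .\tag{3.3}
$$
The limit field is
$$
\Xi_t(\varphi,\beta)=\xi_\beta(\varphi^\beta_t),\qquad
\varphi_t^\beta(u,v,r)=\varphi\bigl(J_t(v)\,u+B(t,\beta(v)+vt),\,v,\,r\bigr),\tag{3.4}
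$$
where $J_t(v)=1+\sigma(t,\beta(v)+vt)$. Given $B$, any variables $\Xi_{t_j}(\varphi_j,\beta_j)$ are jointly Gaussian. Their random covariance matrix, computed from (3.3), is denoted by $Q_{ij}$.

**Theorem 3.2.** *Assume (H1)–(H3), and take finitely many pairs $(\varphi_j,\beta_j)$.*

*(i) The processes $t\mapsto\Xi^\varepsilon_t(\varphi_j,\beta_j)$ converge jointly in law, in the Skorokhod space over $[0,\infty)$, to continuous versions of $t\mapsto\Xi_t(\varphi_j,\beta_j)$. The convergence is joint with that of finitely many $W^\varepsilon(g)$.*

*(ii) If (3.2) holds, then for any times $t_j$,*
$$
\lim_{\varepsilon\to0}\mathbb E\prod_j\Xi^\varepsilon_{t_j}(\varphi_j,\beta_j)=\sum_{\text{pairings}}\mathbb E\prod_{\{i,j\}}Q_{ij}.
$$

Before the proof we describe two special cases. In equilibrium with $\beta=0$, formula (3.4) is the rigid translation
$$
\Xi_t(\varphi,0)=\Xi_0\bigl(\varphi(\cdot+B_t(v),v,r),0\bigr).
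$$
The frame $\beta(v)=q-vt$ observes all velocities in one window at the macroscopic point $(t,q)$. Since $\psi\mapsto\psi+\bar\psi$ is invertible, the theorem also gives the joint law of the ordinary equilibrium density fluctuations in finitely many such windows.

*Proof.* Suprema and variations in time are taken over a countable dense set containing the rationals and the $t_j$. By right continuity nothing is lost. We drop $\varepsilon$ from $X,\lambda,M$, omit the arguments $(v,r)$ of $\varphi$, and write $\varphi'=\partial_y\varphi$.

For a pair $(\varphi,\beta)$ and any $a\in\mathbb R^3$, put $u=x-\beta(v)/\varepsilon$. The position relative to the characteristic is
$$
Z_t(a)=y_T(a)-d_T(\beta(v)/\varepsilon+vT)=S_t(a)+B^\varepsilon(t,\beta(v)+vt+\varepsilon u),
$$
where $S_t(a)=\int_0^u\bigl(1+\sigma(t,\beta(v)+vt+\varepsilon u')\bigr)du'$. By (H2) and (H3),
$$
S_t/u\ge c_0,\qquad |S_t-S_s|\le C|u|\,w^{1/2}|t-s|^{1/2},\qquad S_t\to J_t(v)u\ \text{ for fixed }(u,v).\tag{3.5}
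$$

**Step 1: localization.** Fix $\ell\ge1$. On the event $\{\mathcal H^\varepsilon\le\ell\}$,
$$
|B^\varepsilon(t,\beta(v)+vt+\varepsilon u)|\le C\ell\,(w+|u|)^{2/3},
$$
and the same bound holds for right limits in $u$. Take $L=C'\ell^3$ with $C'$ large. If $|u|>Lw^{2/3}$, the bound is smaller than $c_0|u|-R$, so the whole rod stays outside the support of $\psi_t$ for all $t\le\tau$. Hence only the set
$$
N_\beta=\{a:|u|\le Lw^{2/3}\}
$$
contributes to either term on the right of (2.1).

Let $N=\bigcup_jN_{\beta_j}$ and $\Lambda=\varepsilon\sum_{a\in X\cap N}(1+r^2)$. By (H1),
$$
\int_N(1+r^2)\,w^{1/3}\,dx\,d\mu\le CL,\qquad \mathbb E\Lambda\le CL.\tag{3.6}
$$

We make two replacements in (2.1). First, we replace the integral over each rod by $\varepsilon r\varphi(Z_t(a))$, which changes $\Xi^\varepsilon_t$ by at most $C\varepsilon^{1/2}\Lambda$. Second, we replace $n_T(D_T(x+vT),v,r)$ by $n_T(d_T(x+vT),v,r)=f(\varepsilon x,v,r)$. On $N_\beta$ we have $|D_T-d_T|\le CLw^{2/3}$ at $x+vT$, so the second error is at most
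$$
\eta_\varepsilon=C\varepsilon^{-1/2}\int|r|\,Lw^{2/3}\,\omega(C\varepsilon Lw^{2/3})\,d\mu .
$$
The integrand, including the prefactor, is bounded by $CL^{3/2}|r|w$ and tends to zero. Thus $\eta_\varepsilon\le CL^{3/2}$ and $\eta_\varepsilon\to0$. On $\{\mathcal H^\varepsilon\le\ell\}$ we have proved
$$
\sup_t|\Xi_t^\varepsilon-I_t|\le C\varepsilon^{1/2}\Lambda+\eta_\varepsilon,\qquad 
I_t=\varepsilon^{1/2}\int_{N_\beta}r\,\varphi(Z_t(a))\,M(da).\tag{3.7}
$$
In Steps 2–4 we study $I_t$ for fixed $L$, on the whole probability space.

**Step 2: decoupling.** The integrand in $I_t$ depends on the points being integrated. To remove this dependence, set
$$
h(T,z)=\varepsilon\int_Nr'\chi_{T,z}(a')\,M(da'),\qquad Z_t^o(a)=Z_t(a)-h(T,x+vT).
$$
Then $Z^o$ is a function of $X\setminus N$. By Lemma 5.1(a), $h^*=\sup|h|$ satisfies
$$
\|h^*\|_m\le C_m\,\varepsilon^{1/2}\|\Lambda^{1/2}\|_m .\tag{3.8}
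$$

For $a\in N_\beta$, (3.5) and Lemma 3.1(c) give $\mathbb EV_3(Z^o(a))^2\le C_Lw^{7/3}$. Each $\phi\in\{\varphi,\varphi'\}$ is bounded and Lipschitz, hence Hölder of exponent $1/7$. Therefore $V_{21}(\phi(Z^o))\le CV_3(Z^o)^{1/7}$, and by Jensen's inequality
$$
\mathbb E\|\phi(Z^o(a))\|_{(21)}^2\le C_L\,w^{1/3}.\tag{3.9}
$$

Taylor's formula gives $I_t=I_t^0+I_t^1+I_t^2$, where
$$
I_t^0=\varepsilon^{1/2}\int_{N_\beta}r\,\varphi(Z_t^o(a))\,M(da),
$$
$$
I_t^1=\varepsilon^{3/2}\iint_{a\in N_\beta,\ a'\in N,\ a\ne a'}r\,\varphi'(Z^o_t(a))\,r'\chi_{T,x+vT}(a')\,M(da)\,M(da').
$$
The term $I^2$ collects the Taylor remainder and the diagonal $a=a'$. Thus
$$
\sup_t|I_t^2|\le C\varepsilon^{-1/2}(h^*)^2(\Lambda+L)+C\varepsilon^{1/2}\Lambda,\tag{3.10}
$$
which tends to zero in probability by (3.6) and (3.8).

For $I^1$ we use the standard decoupling by random colouring (see [5]). Colour the points of $X\cap N$ with independent fair coins. Let $M_1,M_2$ be the two resulting independent compensated Poisson processes, and define $h_2$ as $h$ with $M_2$ in place of $M$. The conditional expectation of $M_1\otimes M_2$ given $X$ is one quarter of the off-diagonal part of $M\otimes M$. Hence
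$$
I^1_t=4\,\mathbb E\Bigl[\varepsilon^{1/2}\int_{N_\beta}r\,\varphi'(Z_t^o(a))\,h_2(T,x+vT)\,M_1(da)\Bigm|X\Bigr].\tag{3.11}
$$
The process $t\mapsto h_2(T,x+vT)$ is independent of $Z^o$ and has independent centered increments. Its initial value and total increment have variance at most $C\varepsilon L$. By Lépingle's inequality, its $\|\cdot\|_{(21)}$ norm has second moment at most $C\varepsilon L$. Apply Lemma 5.1(b) to $M_1$, conditionally on $M_2$ and $X\setminus N$. With (3.9) and (3.6), this gives
$$
\mathbb E\sup_t|I_t^1|^2\le C_L\,\varepsilon\int_{N_\beta}r^2w^{1/3}\,dx\,d\mu\le C_L\,\varepsilon .
$$
So $\sup_t|I_t-I_t^0|\to0$ in probability.

**Step 3: tightness.** Let $G_t(a)=\varphi(Z^o_t(a))-\varphi(Z^o_{[t]_k}(a))$. We have
$$
\|G\|_{(21)}\le2\|\varphi(Z^o)\|_{(21)},\qquad \|G\|_{(42)}^2\le C\,\sup_t|G_t|\;\|G\|_{(21)}.
$$
Lemma 5.1(b), applied conditionally on $X\setminus N$, and (3.9) yield
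$$
\mathbb E\sup_t|I^0_t-I^0_{[t]_k}|^2\le C_L\int_{N_\beta}r^2w^{1/6}\,\bigl\|\sup_t|G_t(a)|\bigr\|_2\,du\,d\mu .
$$
The last norm is bounded. By (3.5) and Lemma 3.1(c), it vanishes for each $(u,v,r)$ as $\varepsilon\to0$ and then $k\to\infty$. By dominated convergence, so does the integral. This is the required asymptotic equicontinuity of $I^0$.

**Step 4: finite-dimensional distributions.** Take triples $(\varphi_j,\beta_j,t_j)$ and real numbers $\theta_j$. The corresponding linear combination of the variables $I^0$ equals $\varepsilon^{1/2}\int G\,dM$, where $G$ depends only on $X\setminus N$ and $|G|\le C|r|1_N$. Its characteristic function given $X\setminus N$ is
$$
\exp\int\bigl(e^{i\varepsilon^{1/2}G}-1-i\varepsilon^{1/2}G\bigr)d\lambda=\exp\Bigl(-\tfrac12\sum_{i,j}\theta_i\theta_jQ_{ij}^\varepsilon\Bigr)+o(1).
$$
The error is at most $C\int_Nr^2\min(1,\varepsilon^{1/2}|r|)\,dx\,d\mu$, and
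$$
Q^\varepsilon_{ij}=\int_{N_{\beta_i}\cap N_{\beta_j}}r^2\,\varphi_i(Z^o_{t_i})\,\varphi_j(Z^o_{t_j})\,f(\varepsilon x,v,r)\,dx\,d\mu ,
$$
each $Z^o$ being taken in its own frame.

If $\beta_i(v)\ne\beta_j(v)$, the sections of $N_{\beta_i}$ and $N_{\beta_j}$ at $v$ are disjoint for small $\varepsilon$. Such velocities contribute $o(1)$ by dominated convergence. For the other velocities, fix $u$. Then $f(\varepsilon x,v,r)\to f(\beta(v),v,r)$. Also, by (3.5), (3.8) and Lemma 3.1(a),
$$
Z^o_t(a)-J_t(v)u-B^\varepsilon(t,\beta(v)+vt)\longrightarrow0\quad\text{in probability}.
$$

The variables $Q^\varepsilon_{ij}$ are uniformly bounded. By Fubini's theorem, their joint moments are, up to $o(1)$, integrals of expectations of bounded continuous functions of finitely many values of $B^\varepsilon$. Lemma 3.1(a) and dominated convergence therefore give $Q^\varepsilon\to Q^L$ in law. Here $Q^L$ is $Q$ with the integral restricted to $|u|\le Lw^{2/3}$.

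The same argument gives joint convergence with finitely many $W^\varepsilon(g)$. Indeed, the contribution of $N$ to $W^\varepsilon(g)$ has variance at most $\sum_j\int_{|q-\beta_j(v)|\le\varepsilon Lw^{2/3}}g^2f\,dq\,d\mu$, which tends to zero.

Finally let $\ell\to\infty$. Then $Q^L\to Q$ almost surely, while $\mathbb P(\mathcal H^\varepsilon>\ell)\le C\ell^{-2}$ uniformly in $\varepsilon$. Together with (3.7) and Steps 2 and 3, this proves (i).

**Step 5: moments.** Under (3.2), the $m$-th cumulant of $\Lambda$ is at most $C_mL$, so $\|\Lambda\|_m\le C_mL$. At a fixed time, Lemma 5.1 for a single function gives $\|I^0_t\|_m\le C_mL^{1/2}$. Applied to (3.11), with (3.8) for $h_2$, it gives $\|I_t^1\|_m\le C_mL$. From (3.10) we get $\|I_t^2\|_m\le C_mL^2$. Hence, by (3.7),
$$
\|\Xi_t^\varepsilon\,1_{[\mathcal H^\varepsilon\le\ell]}\|_{2m}\le C_m\,\ell^6 .
$$
By Lemma 3.1(b), $\mathbb P(\mathcal H^\varepsilon>\ell/2)^{1/(2m)}\le C_m\ell^{-7}$. Hölder's inequality and summation over dyadic $\ell$ give $\sup_\varepsilon\|\Xi_t^\varepsilon\|_m<\infty$. Thus all moments converge. Wick's formula, conditionally on $B$, gives (ii). ∎

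### 3.3 The density recentered on the characteristics

From now on $\beta=0$ unless indicated otherwise. In equilibrium, consider
$$
\Theta_t^\varepsilon(\varphi)=\varepsilon^{-1/2}(K_T-k_T)\psi_t .
$$
This is the field of [8], except that each rod is counted there as a point mass $\varepsilon r$. By Step 1, the difference tends to zero in probability.

Let $\mathcal A$ be the set of atoms of the velocity marginal of $\mu$. For a Borel set $E$ of velocities, define
$$
\mathcal R^\varepsilon_t(E)=\varepsilon^{1/2}\int1_E(v)\,r\,\bigl[\varphi(Z_t(a))-\varphi(S_t(a)+B_t^\varepsilon(v))\bigr]\,\lambda^\varepsilon(da).
$$
This term records the relative motion of quasi-particles of equal velocity.

**Lemma 3.3.** *For $t>0$,*
$$
\limsup_{\varepsilon\to0}\mathbb E\bigl[|\mathcal R_t^\varepsilon(E)|\,1_{[\mathcal H^\varepsilon\le\ell]}\bigr]\le C_L\int1_{E\cap\mathcal A}(v)\,|r|\,w\,d\mu .
$$

*Proof.* As in Step 1, we may restrict the integral to $N_0$. Let $\Delta(a)=B^\varepsilon(t,vt+\varepsilon x)-B_t^\varepsilon(v)$, so that $\mathbb E\Delta^2\le C\varepsilon|x|$. Note that $\int_{N_0}|r||x|^{1/2}dx\,d\mu\le C_L\int|r|w\,d\mu$.

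Expand the bracket to first order in $\Delta$. The remainder is at most $C\min(|\Delta|,\Delta^2)$. Its contribution to the expectation is at most $C\int_{N_0}|r|\min(|x|^{1/2},\varepsilon^{1/2}|x|)\,dx\,d\mu$, which tends to zero.

The second moment of the linear term is a double integral, with bounded densities, of
$$
rr'\,\varepsilon^{-1}\,\mathbb E\bigl[\varphi'(S_t(a)+B^\varepsilon_t(v))\,\varphi'(S_t(a')+B^\varepsilon_t(v'))\,\Delta(a)\Delta(a')\bigr].
$$
This is bounded by $C|rr'||xx'|^{1/2}$. We claim that it tends to zero if $v\ne v'$.

The variable $\Delta(a)$ involves only the points whose free position at time $T$ lies between $vT$ and $vT+x$. For small $\varepsilon$, this strip is disjoint from the strip of $a'$. So $\Delta(a)$ and $\Delta(a')$ are independent, and $\|\Delta(a)\Delta(a')\|_2=O(\varepsilon)$. Removing the contribution of both strips from $B_t^\varepsilon(v)$ and $B_t^\varepsilon(v')$ changes these variables by $O(\varepsilon^{1/2})$ in $L^2$, and makes the expectation vanish. The Cauchy–Schwarz inequality proves the claim.

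Only $v=v'\in E\cap\mathcal A$ remains, and dominated convergence gives the lemma. ∎

For $\bar v\in\mathcal A$, put
$$
P_{\bar v}\varphi(y)=\frac{\rho}{1+\sigma}\int1_{[v=\bar v]}\,r\,\varphi(y,v,r)\,d\mu,\qquad \beta_{\bar v,t}(v)=(\bar v-v)t .
$$

**Theorem 3.4.** *In equilibrium, under (H1) and (H3), the finite-dimensional distributions of $\Theta^\varepsilon_t(\varphi)$, $t>0$, converge to those of*
$$
\Theta_t(\varphi)=\Xi_t(\varphi,0)-\sum_{\bar v\in\mathcal A}\Xi_t(P_{\bar v}\varphi,\beta_{\bar v,t}).\tag{3.12}
$$
*Each $\Theta_t(\varphi)$ is a centered Gaussian variable with variance*
$$
\frac{\rho}{1+\sigma}\Bigl[\int1_{[v\notin\mathcal A]}\,r^2\varphi^2\,dy\,d\mu+\sum_{\bar v\in\mathcal A}\int r^2\bigl(1_{[v=\bar v]}\varphi-P_{\bar v}\varphi\bigr)^2dy\,d\mu\Bigr].\tag{3.13}
$$

*Proof.* Here $S_t(a)=(1+\sigma)x$, so the $dx$ integral of $\varphi(S_t+B_t^\varepsilon(v))$ does not depend on the shift $B^\varepsilon_t(v)$. Lemma 2.1 then gives the exact identity
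$$
\Theta_t^\varepsilon(\varphi)=\Xi_t^\varepsilon(\varphi,0)+\mathcal R_t^\varepsilon(\mathbb R).
$$
Let $g=P_{\bar v}\varphi(\cdot-v^{\rm eff}(\bar v)T)$. Since $g$ depends only on $y$, we have $g+\bar g=(1+\sigma)g$. By (2.2),
$$
\mathcal R^\varepsilon_t(\{\bar v\})=-\varepsilon^{-1/2}(1+\sigma)(K_T-k_T)g=-\Xi_t^\varepsilon(P_{\bar v}\varphi,\beta_{\bar v,t}).
$$
Apply Theorem 3.2 to finitely many atoms, and Lemma 3.3 to the complement of these atoms. Letting the finite set increase to $\mathcal A$ gives (3.12). The series converges in $L^2$, since its terms have norm at most $C\int1_{[v=\bar v]}|r|\,d\mu$.

For fixed $t>0$, the frames $\beta_{\bar v,t}$ differ from one another at every velocity. The frame $\beta_{\bar v,t}$ agrees with $0$ only at $v=\bar v$, where the shifts in (3.4) also agree. Thus the conditional variance given $B$ is (3.13), which is deterministic. ∎

**Comparison with [8].** The limit stated in [8] is $\xi^Y(\varphi(\cdot+B_t(v),v,r))$. Here $\xi^Y$ is independent of $B$ and has covariance
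$$
\frac{\rho}{1+\sigma}\int r^2(\varphi_1-P\varphi_1)(\varphi_2-P\varphi_2)\,dy\,d\mu .
$$
Suppose $r\equiv r_0>0$ and the velocity law is not a point mass. Take $\varphi_i=g(y)\theta_i(v)$, with $g\ge0$ smooth, compactly supported and nonzero. Choose $\theta_1,\theta_2\ge0$ bounded and continuous, with disjoint supports and positive $\mu$-integrals. Put
$$
\kappa=\frac{\sigma}{1+\sigma},\qquad \gamma(b)=\int g(y)g(y+b)\,dy .
$$
The stated limit gives the covariance
$$
-\frac{\rho r_0^2}{1+\sigma}\,\kappa(2-\kappa)\iint\theta_1(v)\theta_2(v')\,\mathbb E\gamma\bigl(B_t(v)-B_t(v')\bigr)\,d\mu\,d\mu<0 .
$$
By (3.13), the true limiting covariance is zero. So the stated limit is incorrect for at least one of $\varphi_1$, $\varphi_2$, $\varphi_1+\varphi_2$. The discrepancy arises because the proof in [8] discards the $x$-dependence of the displacement accumulated after time zero, which enters $\mathcal R_t^\varepsilon$ at order one.

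### 3.4 Memory of the limit

Let $g\in C_c^2(\mathbb R)$ be real and nonzero, with autocorrelation $\gamma$ as above. If $(G,G')$ is a centered Gaussian pair with covariance $c$, Fourier inversion gives
$$
\operatorname{Cov}\bigl(\gamma(G),\gamma(G')\bigr)=\frac1{4\pi^2}\iint|\hat g(k)\hat g(k')|^2\,e^{-(k^2\mathbb EG^2+k'^2\mathbb EG'^2)/2}\,\bigl(\cosh(ckk')-1\bigr)\,dk\,dk'.\tag{3.14}
$$
This is strictly positive when $c\ne0$.

**Corollary 3.5.** *In equilibrium, the process $\Xi_t=\Xi_t(\cdot,0)$ is Markov if and only if $\nu$ is supported on at most two points. Otherwise its law also differs from that obtained by replacing $B$ with any family having jointly independent increments in time, as in (1.1).*

*Proof.* With at most two velocities, (3.1) shows that the processes $B_\cdot(v)$ are independent Brownian motions. The Markov property follows from
$$
\Xi_t(\varphi)=\Xi_s\bigl(\varphi(\cdot+B_t(v)-B_s(v))\bigr).
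$$

Otherwise, choose disjoint intervals $U_0<U<\tilde U$ of positive $\nu$-measure. Let $\varphi=g(y)1_U(v)$, $\tilde\varphi=g(y)1_{\tilde U}(v)$ and $0<s<t$. Wick's formula gives
$$
\mathbb E\bigl[\Xi_0(\tilde\varphi)\,\Xi_s(\tilde\varphi)\,\Xi_s(\varphi)\,\Xi_t(\varphi)\bigr]=\mathbb E[\tilde QQ],
$$
where
$$
\tilde Q=\int_{\tilde U}\gamma(B_s(\bar v))\,\frac{\nu(d\bar v)}{1+\sigma},\qquad Q=\int_U\gamma\bigl(B_t(v)-B_s(v)\bigr)\,\frac{\nu(dv)}{1+\sigma}.
$$
By (3.1), for $v<\bar v$,
$$
\mathbb E\bigl[B_s(\bar v)\,(B_t(v)-B_s(v))\bigr]=\int_{v'<v}\min\bigl((t-s)(v-v'),\,s(\bar v-v)\bigr)\,\nu(dv').
$$
This is positive for $v\in U$ and $\bar v\in\tilde U$. By (3.14), $\mathbb E[\tilde QQ]>\mathbb E\tilde Q\,\mathbb EQ$.

Independent increments would give equality, and so would the Markov property. Indeed, the law of $\Xi_s$ given $B$ does not depend on $B$, so
$$
\mathbb E[\Xi_t(\varphi)\mid\Xi_s]=\Xi_s\bigl(\mathbb E\varphi(\cdot+B_t(v)-B_s(v))\bigr).
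$$
Substituting this for $\Xi_t(\varphi)$ in the four-point function gives $\mathbb E\tilde Q\,\mathbb EQ$. ∎

### 3.5 Infinite diffusion coefficient

**Proposition 3.6.** *Let $f\equiv\rho$ and $r\ge0$. Suppose that $\mu$ has finite second moments but $\int r^2|v|\,d\mu=\infty$. Let $\int r^2\varphi^2\,dy\,d\mu>0$. Then no subsequence of $\Xi^\varepsilon_\cdot(\varphi,0)$ converges in finite-dimensional distributions to a process that is continuous in probability at $t=0$.*

*Proof.* Let $F_a(X)=r\varphi(Z_t(a))$, and set
$$
\delta_t=\varepsilon^{1/2}\Bigl(\sum_{a\in X}F_a(X\setminus\{a\})-\int F_a(X)\,\lambda(da)\Bigr).
$$
Since $D_T$ expands distances, $\int|g(Z_t(a))|\,dx\le\int|g|\,dy$ for every $g$. Adding a point $a'$ changes $F_a$ by an amount $\nabla_{a'}F_a$ with
$$
|\nabla_{a'}F_a|\le r\int_{|s|\le\varepsilon r'}|\varphi'(Z_t(a)+s)|\,ds .
$$
The same bound, with $r'=r$, controls the difference between $F_a$ and $\varepsilon^{-1}$ times the integral of $\psi_t$ over the rod $a$. Lemma 2.1 and the Mecke formula [13] thus give $\mathbb E|\Xi_t^\varepsilon-\delta_t|\le C\varepsilon^{1/2}$. The two-point Mecke formula gives
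$$
\mathbb E\delta_t^2=\varepsilon\,\mathbb E\int F_a^2\,d\lambda+\varepsilon\,\mathbb E\iint\nabla_{a'}F_a\,\nabla_aF_{a'}\,d\lambda\,d\lambda .
$$
The first term is bounded uniformly in $t$ and $\varepsilon$. The second is $O(\varepsilon)$.

Let $g_0(a)=r\varphi((1+\sigma)x)$ and $\zeta=\varepsilon^{1/2}\int g_0\,dM$. We have $|Z_0(a)|\ge|x|$, and $Z_0(a)\to(1+\sigma)x$ in probability. The last formula, applied to $F_a-g_0(a)$, shows that $\delta_0-\zeta\to0$ in $L^2$.

For $t>0$, the Mecke formula gives
$$
\mathbb E[\delta_t\zeta]=\rho\int r\,g_0(a)\,\mathbb E\varphi(Z_t(a))\,dx\,d\mu .
$$
For $k\ne0$, Fatou's lemma gives
$$
-\log\bigl|\mathbb Ee^{ikZ_t(a)}\bigr|=\frac{\rho}{\varepsilon}\int|x+(v-v')T|\,(1-\cos(k\varepsilon r'))\,d\mu\longrightarrow\infty .
$$
The Fourier transform of $\varphi$ in $y$ is integrable, so $\mathbb E\varphi(Z_t(a))\to0$. Hence $\mathbb E[\delta_t\zeta]\to0$.

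The variables $\zeta^2$ are uniformly integrable, since $\zeta$ has constant variance and converges to a Gaussian variable with that variance. Any limit process therefore satisfies $\mathbb E\Xi_0^2>0$, $\sup_t\mathbb E\Xi_t^2<\infty$ and $\mathbb E\Xi_0\Xi_t=0$ for all $t>0$. This excludes continuity in probability at $0$. ∎

## 4. Other inhomogeneous initial distributions

In this section we assume (H1) and $r\ge0$.

### 4.1 Local Gibbs states

So far the profile was prescribed in the coordinates of the ideal gas. We now prescribe it in physical space. Let $n(y,v,r)>0$ be such that $\log n$ and its first two $y$-derivatives are bounded, and $\partial_yn=0$ for $|y|\ge y_0$.

Define a law $\mathbb P^G$ by exploring the two half-lines outward from the origin, and placing points with stochastic intensity
$$
\varepsilon^{-1}n(\varepsilon D_0(x),v,r)\,dx\,d\mu .
$$
Here $D_0(x)$ is computed from the points strictly between $0$ and $x$. This is a hard rod Gibbs state with an empty origin and slowly varying activity. The activity of a rod whose end nearest the origin is $y$ equals
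$$
\varepsilon^{-1}n(\varepsilon y,v,r)\,\exp\Bigl(\varepsilon^{-1}\int_{\rm rod}dy'\int n(\varepsilon y',v',r')\,d\mu\Bigr).
$$

Let $Y(q)$ solve $Y'=1+\int r\,n(Y,v,r)\,d\mu$ with $Y(0)=0$. The profile $f(q,v,r)=n(Y(q),v,r)$ satisfies (H2) and (H3), and we use it to define $d_T$, $k_T$, $\Xi^\varepsilon$ and $B$. Let $B^G$ be the Gaussian field solving
$$
B^G(t,q)=B(t,q)+\int r\,\chi_{t,q}(q',v)\,\partial_yn(Y(q'),v,r)\,B^G(0,q')\,dq'\,d\mu .\tag{4.1}
$$
At $t=0$ this is a linear Volterra equation, and its solution determines $B^G$ at all times.

**Theorem 4.1.** *Under $\mathbb P^G$, the processes $\Xi^\varepsilon(\varphi_j,\beta_j)$ converge jointly in the Skorokhod space to (3.4), with $B^G$ in place of $B$.*

*Proof.* The density of $\mathbb P^G$ with respect to the Poisson law is
$$
\mathcal L^\varepsilon=e^{-\int\theta\,d\lambda}\prod_{a\in X}(1+\theta(a)),\qquad 1+\theta(a)=\frac{n(\varepsilon D_0(x),v,r)}{f(\varepsilon x,v,r)} .
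$$
The function $\theta$ is predictable for the outward exploration and vanishes for $|\varepsilon x|\ge y_0$. Put $q=\varepsilon x$ and $b(q,v,r)=\partial_y\log n(Y(q),v,r)$. Since $\varepsilon D_0(x)=Y(q)+\varepsilon B^\varepsilon(0,q)$,
$$
\theta=\varepsilon\,b\,B^\varepsilon(0,q)+O\bigl(\min(|\varepsilon B^\varepsilon(0,q)|,\,|\varepsilon B^\varepsilon(0,q)|^2)\bigr).
$$
By Lemma 3.1(b), $\sup|\theta|=O(\varepsilon)$ in probability. There are $O(\varepsilon^{-2})$ points with $|q|\le y_0$, so
$$
\log\mathcal L^\varepsilon=\int\theta\,dM-\tfrac12\sum_{a\in X}\theta(a)^2+o_{\mathbb P}(1).
$$

Let $\theta_k=\varepsilon\,b\,B^\varepsilon(0,q_k)$, where $q_k$ is $q$ rounded toward zero on a grid of mesh $1/k$. For each $q$, the variables $B^\varepsilon(0,q)^2$ are uniformly integrable, because they converge in law and their mean equals the limiting mean. With Lemma 3.1(a), this gives
$$
\limsup_{\varepsilon\to0}\mathbb E\int(\theta-\theta_k)^2\,d\lambda\le C/k .
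$$
By the Itô isometry and the Cauchy–Schwarz inequality, we may replace $\theta$ by $\theta_k$ in $\log\mathcal L^\varepsilon$, with an error that vanishes in probability as $\varepsilon\to0$ and then $k\to\infty$. By the law of large numbers, the resulting expression is a polynomial in finitely many $W^\varepsilon(g)$, up to $o_{\mathbb P}(1)$. Theorem 3.2 now shows that $\mathcal L^\varepsilon$ converges in law, jointly with the fields, to
$$
\mathcal L=\exp\Bigl(\int b\,B(0,q)\,dW-\tfrac12\int b^2B(0,q)^2f\,dq\,d\mu\Bigr).
$$
The Itô integral is taken outward from the origin.

Novikov's condition holds on short intervals, so $\mathbb E\mathcal L=1$. Hence the $\mathcal L^\varepsilon$ are uniformly integrable, and the limit under $\mathbb P^G$ is the Poisson limit weighted by $\mathcal L$. This weight depends only on $W$, so it leaves the noises $\xi_\beta$ unchanged and independent of $W$. By Girsanov's theorem it gives $W$ the drift $b\,B(0,q)f\,dq\,d\mu$. Since $bf=\partial_yn(Y(q),v,r)$, this is (4.1). ∎

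### 4.2 Profiles varying on the scale of the window

Section 4 of [8] proposes the intensity $\varepsilon^{-1}f_0(x,v,r)\,dx\,d\mu$. Suppose that $f_0\ge0$ is bounded and measurable, with limits $f_\pm(v,r)$ as $x\to\pm\infty$, and that $\mathcal A=\emptyset$. We keep the definitions of Sections 2 and 3, with $f_0(q/\varepsilon,v,r)$ in place of $f$ and $\beta=0$.

Let $B$ be the Lévy–Chentsov field of the profile $f_{\operatorname{sign}q}$. Let $\xi$ be an independent white noise with control measure $r^2f_0\,dx\,d\mu$. Put
$$
J(v)=1+\int r'\bigl(f_+1_{[v'<v]}+f_-1_{[v'>v]}\bigr)d\mu(v',r'),\qquad \varphi_t=\varphi\bigl(J(v)x+B_t(v),v,r\bigr).
$$
The centering is the profile displaced by the tagged quasi-particles:
$$
m^\varepsilon_t(\varphi)=\int r\,\varphi\bigl(S_t(a)+B_t^\varepsilon(v),v,r\bigr)\,f_0\,dx\,d\mu .
$$

**Theorem 4.2.** *Jointly for finitely many test functions and positive times,*
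$$
\Bigl(m_t^\varepsilon(\varphi),\ \varepsilon^{-1/2}\bigl(K_T\psi_t-m_t^\varepsilon(\varphi)\bigr)\Bigr)\ \xrightarrow{\ \rm law\ }\ \Bigl(\int r\,\varphi_t\,f_0\,dx\,d\mu,\ \ \xi(\varphi_t)\Bigr).
$$

*Proof.* Lemma 3.1 holds with the new limit field, since $f_0(q/\varepsilon,v,r)\to f_{\operatorname{sign}q}(v,r)$ boundedly. The localization in Step 1 and Lemma 3.3 use only (H1), (H3) and the boundedness of the profile. On $\{\mathcal H^\varepsilon\le\ell\}$ we have
$$
\varepsilon^{-1/2}\bigl(K_T\psi_t-m_t^\varepsilon(\varphi)\bigr)=I_t+\mathcal R_t^\varepsilon(\mathbb R)+O(\varepsilon^{1/2}\Lambda).
$$
The middle term vanishes by Lemma 3.3.

Step 2 uses (H2) only to bound the variation of $S$ in time, which is not needed at a single time. So $I_t-I_t^0\to0$ in probability. For $t>0$, dominated convergence gives
$$
S_t(a)=\int_0^x\Bigl(1+\int r'f_0\bigl(x'+(v-v')T,v',r'\bigr)\,d\mu\Bigr)dx'\longrightarrow J(v)\,x .
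$$
Step 4 now applies, with local intensity $f_0$. After localization, $m_t^\varepsilon$ is a bounded integral functional of $B^\varepsilon$ of the same kind as $Q^\varepsilon_{ij}$. It changes by $O(h^*)$ when the contribution of $N$ to $B^\varepsilon$ is removed, so it converges jointly with the fields. ∎

The random centering cannot be avoided in general. Take $r\equiv r_0>0$ and $f_0=\rho+g(x)$, with $g\ge0$ smooth, compactly supported and nonzero. Then $J=1+\rho r_0$. For $\varphi(y)=g(y/J)$, the limit of $K_T\psi_t$ is a constant plus $r_0\int\gamma(B_t(v)/J)\,d\mu$. This has positive variance by (3.14), because $B_t(v)$ and $B_t(v')$ are correlated when $v'$ is close to $v$. So no deterministic centering makes $\varepsilon^{-1/2}K_T\psi_t$ tight. The randomness at order one is of the kind found in [17].

## 5. A maximal inequality for Poisson processes

We use two standard facts [18, Sections 2.2 and 2.6].

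- For any probability measure, the indicators of half-planes are covered by $(A/\eta)^A$ balls of radius $\eta\le1$ in $L^2$, where $A$ is universal.
- Let $(e_i)$ be independent symmetric signs. Suppose a set of vectors has Euclidean norms at most $\varrho$, and is covered by $(A/\eta)^A$ balls of radius $\eta\varrho$ for every $\eta\le1$. Then the supremum of $|\sum_i e_ig_i|$ over this set has $L^m$ norm at most $C_{A,m}\,\varrho$. This is Dudley's bound.

Case (b) below is in the spirit of Jain and Marcus [11] and of Pisier and Xu [16].

**Lemma 5.1.** *Let $X$ be a Poisson process with finite intensity $\lambda$, let $M=X-\lambda$, and let $F\in L^2(\lambda)$. Let $\mathcal G$ be one of the following families.*

*(a) The functions $g=g_0\chi_{T,z}$, for any set of pairs $(T,z)$, where $g_0$ is fixed and $|g_0|\le F$.*

*(b) The functions $g=G_t$, for $t$ in a countable subset of $[0,\tau]$, where $\|G_\cdot(a)\|_{(p)}\le F(a)$ for some $p\ge2$.*

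*Then, for $m\ge1$,*
$$
\Bigl\|\sup_{g\in\mathcal G}\Bigl|\int g\,dM\Bigr|\Bigr\|_m\le C_{m,p}\,\Bigl\|\Bigl(\sum_{a\in X}F(a)^2\Bigr)^{1/2}\Bigr\|_m .
$$
*For $m=2$, the right side is $C_p\bigl(\int F^2\,d\lambda\bigr)^{1/2}$. In case (a) the constant depends only on $m$.*

*Proof.* In case (a) the family has a pointwise dense countable subfamily, so the supremum is measurable. Let $X'$ be an independent copy of $X$. By Jensen's inequality we may replace $M$ by $X-X'$. This signed measure consists of the points $a_i$ of $X+X'$, carrying independent symmetric signs. Condition on these points and put $\varrho^2=\sum_iF(a_i)^2$. By Dudley's bound, it suffices to cover the vectors $(g(a_i))_i$ by $(A/\eta)^A$ balls of radius $\eta\varrho$.

In case (a), the difference of two members of $\mathcal G$ is $g_0$ times a difference of indicators of half-planes. Use the covering of half-planes under the probability $\varrho^{-2}\sum_iF(a_i)^2\delta_{a_i}$.

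In case (b), discard the points where $F=0$ and define
$$
\omega_i(t)=F(a_i)^{-p}\,V_p\bigl(G(a_i);[0,t]\bigr)^p,\qquad \bar\omega=\varrho^{-2}\sum_iF(a_i)^2\,\omega_i .
$$
These functions are nondecreasing, with values in $[0,1]$. For $s<t$, superadditivity of $V_p^p$ and Jensen's inequality give
$$
\sum_i|G_t(a_i)-G_s(a_i)|^2\le\sum_iF(a_i)^2\bigl(\omega_i(t)-\omega_i(s)\bigr)^{2/p}\le\varrho^2\bigl(\bar\omega(t)-\bar\omega(s)\bigr)^{2/p}.
$$
Dividing the range of $\bar\omega$ into intervals of length $\eta^p$ yields a covering by at most $1+\eta^{-p}$ balls. ∎
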